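\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Vortex Crossing and the Scaling Function of the Thermal Resistivity\\ of Confined $^4$He below $T_\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the finite-size scaling function $F(X)$ of the thermal resistivity of $^4$He in a cylinder of radius $L$, at any pressure, for large negative $X=(L/\xi_0)^{1/\nu}t$ ($t\equiv T/T_\lambda-1$). The resistance is caused by vortex lines which cross the channel. We calculate the barrier, the fluctuation determinant, and the dynamic prefactor. They give $F$, with a relative error which vanishes as $X\to-\infty$, in terms of bulk properties and three universal static numbers. To leading order $\ln F=-1.73\,|X|^\nu\ln|X|$. The barrier is a universal function of $X$, and the pressure enters $F$ only through a prefactor fixed by bulk transport coefficients. The three static numbers cancel from the ratio of the resistivities of circular and square channels.
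\end{abstract}

\maketitle

Near a continuous phase transition the effect of confinement is expected to depend only on the ratio of the system size to the correlation length, through functions which are shared by an entire universality class. Liquid $^4$He has a line of critical points $T_\lambda(P)$ along which this expectation can be examined, and its static properties have been studied in many confining geometries \cite{gasparini}. Much less is known about transport. Kahn and Ahlers \cite{kahn} found that the thermal conductivity $\lambda$ in narrow tubes stays finite at $T_\lambda$ and rises roughly exponentially on further cooling. Murphy {\it et al.} \cite{murphy} measured the resistivity $\rho=1/\lambda$ for two radii $L$ and six pressures $P$, and showed that at and above $T_\lambda$ the results are consistent with a single scaling function. Below $T_\lambda$, however, the curves of $\lambda$ itself were nearly the same at all pressures. They took this as an indication that universality fails on the superfluid side. We know of no analytic theory of the scaling function in that region.

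We present such a theory for channels which are wide compared with the correlation length. It determines the resistivity itself, and not only its logarithm, and it separates the universal static factors from the one factor which can depend on pressure. The calculation is an asymptotic expansion within vortex hydrodynamics, with static scaling and Langer's theory of activated rates as its inputs.

Earlier theoretical work is of two kinds. For the thermal resistivity there are spin-dynamics simulations of bars and films \cite{nho,zhang}, and a one-loop renormalization-group calculation restricted to $T\ge T_\lambda$ \cite{topler}. Separately, it has long been understood that superflow decays by thermally activated phase slips \cite{anderson,ilf,lamh}. The work closest to ours is that of Del Maestro and Rosenow \cite{delmaestro} on critical velocities in pores. They considered a vortex along a diameter and gave its energy to logarithmic accuracy, so the leading term of the barrier below is theirs. They took the radius as the outer cutoff of the flow and estimated the attempt rate from a Ginzburg-Landau relaxation time. That accuracy leaves the rate undetermined by a factor exponential in $L$. Here we solve the flow problem, include the wall layer, and calculate the attempt rate.

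We use the variables of Ref.~\cite{murphy}. Above $T_\lambda$ the bulk correlation length is $\xi_0t^{-\nu}$, with $t=T/T_\lambda-1$ and $\nu=0.6705$, and the bulk resistivity is $\rho_0t^x$. Then
\begin{equation}
X=t/t_0,\quad F=\rho/(\rho_0t_0^x),\quad t_0=(\xi_0/L)^{1/\nu}.
\label{eq:def}
\end{equation}
Below $T_\lambda$ the phase stiffness is $K=\hbar^2n_s/mk_BT$, where $n_s$ is the superfluid number density and $m$ the atomic mass. It obeys $K=R_\Upsilon|t|^\nu/\xi_0$, with the universal ratio $R_\Upsilon=0.411(2)$ \cite{hahs,hasenbusch}. We first take the scaling limit $L/\xi_0\to\infty$ and then let $X\to-\infty$. Our result is
\begin{equation}
F=2\pi^3\zeta\,{\cal A}\,|X|^x\,y\,\Lambda^{3/2}
e^{-2\pi y(\Lambda+c)}\left[1+O(\Lambda^{-1})\right]
\label{eq:main}
\end{equation}
with $c=-0.043$ and
\begin{align}
y&=R_\Upsilon|X|^\nu-\tilde\delta,\qquad \Lambda=\ln(y/\tilde a),
\label{eq:y}\\
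{\cal A}&=\frac{\chi\,\hbar\,\alpha K}{m\,k_Bg_0^2\,\rho_0|t|^x}.
\label{eq:A}
\end{align}
Here $\alpha(t,P)$ is the dissipative mutual-friction coefficient of the bulk liquid, and $g_0=sT/\hbar$ with $s$ the entropy per atom. The number $\chi$ is given by Eq.~\ref{eq:chi} below and always lies between 1.439 and 1.5. The constants $\tilde a$, $\tilde\delta$, and $\zeta$ are universal static amplitudes of a straight vortex and a flat wall. They do not depend on the shape of the channel, and we do not calculate their values.

We begin with the description of the liquid on scales large compared with $1/K$. The variables are the phase $\theta$ and the positions of the vortex lines. The wall is assumed smooth and the radius uniform. In units of $k_BT$ the free energy is
\begin{equation}
{\cal H}=\frac K2\int(\nabla\theta)^2dV-\frac{K\delta}{2}\oint(\nabla\theta)^2dS,
\label{eq:H}
\end{equation}
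plus a constant for each point where a line ends on the wall. Tubes of radius $a$ around the lines are excluded from the integrals. We define $a$ so that $\pi K\ln(r/a)$ is the full free energy per unit length, fluctuations included, of a long straight vortex whose flow extends to a large distance $r$. The length $\delta$ describes the depletion at a wall: a thick film of thickness $d$ has stiffness $K(d-2\delta)$. Static bulk and surface scaling \cite{hahs,diehl} leave $1/K$ as the only length, so $\tilde a=Ka$ and $\tilde\delta=K\delta$ are universal.

Terms omitted from Eq.~\ref{eq:H} contain more gradients. At wave number $k$ they are smaller by powers of $k/K$, as are fluctuation corrections beyond the Gaussian order. Their short-distance parts only renormalize $K$, $a$, $\delta$, and the end constant. To first order in $\delta$, the surface term equals the change of the volume term when the wall is moved inward by $\delta$. Higher orders change the end constant or are of order $K\delta^2/L$, up to logarithms. We may therefore drop the surface term and use the radius $R=L-\delta$. Then $y=KR$ and $\Lambda=\ln(R/a)$, as in Eq.~\ref{eq:y}.

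A line element with tangent $\hat{\bf l}$ feels a force ${\bf f}=-\delta{\cal H}/\delta{\bf r}$ per unit length. Apart from thermal noise it moves according to \cite{donnelly}
\begin{equation}
\dot{\bf r}=\frac{\hbar}{2\pi mK}\left[\alpha\,{\bf f}+\beta\,\hat{\bf l}\times{\bf f}\right],\qquad\beta=1-\alpha',
\label{eq:motion}
\end{equation}
where $\alpha'$ is the reactive friction coefficient. Near $T_\lambda$ the dissipation is confined to the vicinity of the core \cite{onuki,haussmann}, so $\alpha$ and $\alpha'$ have their bulk values when $y\gg1$.

The resistivity follows from the slip rate by the argument of Refs.~\cite{anderson,lamh}. In counterflow a supercurrent of $J$ atoms per unit time is accompanied by a heat current of magnitude $Q=sTJ=\hbar g_0J$. A phase slip changes the free energy by $\pm2\pi\hbar J=\pm2\pi Q/g_0$. By symmetry, half of this change occurs at the top of the barrier. Let $\Gamma$ be the equilibrium rate of slips of one sign per unit length of channel. The net rate at small $Q$ is then $2\Gamma\sinh(Q/Q_1)$, with $Q_1=g_0k_BT/\pi$. By the Josephson relation, a temperature gradient winds the phase at the rate $s|\nabla T|/\hbar$ per unit length. In a steady state
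\begin{equation}
g_0|\nabla T|/T=4\pi\Gamma\sinh(Q/Q_1),
\label{eq:sinh}
\end{equation}
and the linear resistivity of a channel of area $A$ is
\begin{equation}
\rho=4\pi^2A\,\Gamma/(k_Bg_0^2).
\label{eq:rho}
\end{equation}

For $\Gamma$ we use Langer's formula \cite{langer}, which applies to a high barrier and allows reversible terms in the dynamics:
\begin{equation}
\Gamma=\frac{\sigma}{2\pi}\,Z.
\label{eq:langer}
\end{equation}
Here $\sigma$ is the growth rate of the unstable mode of the noise-free motion at the saddle point. The factor $Z$ is the Gaussian weight of the saddle, per unit length of channel, relative to the vortex-free state. In $Z$ the negative eigenvalue is replaced by its modulus, and zero modes are integrated exactly.

We first identify the saddle. To leading order in $\Lambda$, a configuration costs at least $\pi K\Lambda$ times the length of its coarse-grained vortex lines, counted with multiplicity \cite{abo}. Segments which hug the wall or cancel in pairs are not counted, but they enclose no area. Project the lines onto the cross section, and let the integer $n({\bf r})$ be the signed number of times they have swept over the point ${\bf r}$. During a slip the mean of $n$ goes from 0 to 1, and so at some moment it is $1/2$. In a disk, a region of area $A'\le\pi R^2/2$ has an interior boundary of length at least $(8A'/\pi)^{1/2}$, with equality only for a half disk \cite{cianchi}. This is at least $4A'/\pi R$. Apply the bound to each level set of $n$ or to its complement, whichever is smaller. With $n_0$ an integer median of $n$, the total length at that moment is at least
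\begin{equation}
\frac{4}{\pi R}\int|n-n_0|\,d^2r\ge2R.
\end{equation}
Equality requires a single vortex along a diameter, and a family of parallel chords attains the bound. The diameter is also an exact stationary point of Eq.~\ref{eq:H}, because two mirror planes contain it.

Next we calculate its energy $E$. We measure lengths in units of $R$, let $z$ run along the channel, and put the vortex on the axis $r_2$ of the transverse coordinates $(r_1,r_2)=(r\cos\phi,r\sin\phi)$. An infinite straight vortex has the phase gradient ${\bf q}=(-z,0,r_1)/(r_1^2+z^2)$. A plane of fixed $r_2$ cuts the cylinder in a strip of half width $(1-r_2^2)^{1/2}$, so
\begin{align}
\int q^2dV&=2\pi\int_{-1}^1\left[\Lambda+\ln\left(2\sqrt{1-r_2^2}\right)\right]dr_2\nonumber\\
&=4\pi(\Lambda+\ln4-1).
\label{eq:free}
\end{align}
The true gradient is ${\bf q}-\nabla\Phi$, where $\Phi$ is harmonic and cancels the flow through the wall:
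\begin{equation}
\partial_r\Phi|_{r=1}=q_r=-\frac{z\cos\phi}{z^2+\cos^2\phi}.
\end{equation}
This function is bounded, so $\Phi$ needs no core cutoff. Since $\nabla\cdot{\bf q}=0$, integration by parts gives
\begin{equation}
\int({\bf q}-\nabla\Phi)^2dV=\int q^2dV-\oint\Phi\,\partial_r\Phi\,dS.
\end{equation}
The Fourier transform of $q_r$ in $z$ is $i\pi\,{\rm sgn}(k)\cos\phi\,e^{-|k\cos\phi|}$. Its coefficient of $\cos j\phi$ vanishes for even $j$. For odd $j$ it has modulus $4|b_j(|k|)|$, where
\begin{equation}
b_j(k)=\int_0^{\pi/2}\cos\phi\,\cos j\phi\;e^{-k\cos\phi}\,d\phi.
\end{equation}
The corresponding part of $\Phi$ is proportional to the modified Bessel function $I_j(kr)$. Parseval's relation then gives $\oint\Phi\,\partial_r\Phi\,dS=16\sum_jC_j$, with
\begin{equation}
C_j=\int_0^\infty b_j(k)^2\,\frac{I_j(k)}{kI_j'(k)}\,dk.
\end{equation}
Restoring the factor $KR/2$, we obtain
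\begin{equation}
E=2\pi y(\Lambda+c),\qquad c=\ln4-1-\frac4\pi\sum_{j\ {\rm odd}}C_j.
\label{eq:E}
\end{equation}
The sum converges fast enough to be done by hand. For $j=1$ the integrand at $k=0,\frac12,1,\ldots,3$ is 0.6169, 0.2505, 0.0941, 0.0344, 0.0128, 0.0049, 0.0020, and its initial slope is $-\pi/3$. The trapezoidal rule with end corrections and the tail gives $C_1=0.3326$, and similarly $C_3=0.0038$. For large $j$ one has $|b_j|\simeq2kj/(k^2+j^2)^2$ and $kI_j'/I_j\simeq(k^2+j^2)^{1/2}$, whence $C_j\simeq32/(105j^4)$. This is already within 1\% at $j=3$, and it gives 0.0007 for the remaining terms. Thus $c=-0.043$.

The Gaussian integral over the shape of the line depends on short wavelengths. We isolate this dependence by first treating a vortex which spans a flat film of effective thickness $H=2R$. Its normal modes are standing Kelvin waves, with two polarizations and $k_n=n\pi/H$. Their stiffness is \cite{donnelly}
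\begin{equation}
\epsilon_n=\pi Kk_n^2\left[\ln(1/k_na)+{\rm const}\right].
\end{equation}
The modes with $n\ge1$ contribute $\sum_ng(n)$ to the free energy. Here $g(n)=\ln\epsilon_n$ up to a constant, and $g$ is cut off smoothly at $k_n\sim1/a$. The Euler-Maclaurin formula reads
\begin{align}
\sum_{n\ge1}g(n)={}&\int_0^\infty g\,dn+\left[\tfrac12g(1)-\int_0^1g\,dn\right]\nonumber\\
&+\int_1^\infty\left(n-\lfloor n\rfloor-\tfrac12\right)g'\,dn.
\end{align}
The first term is proportional to $H$ and is already contained in the definition of $a$. The bracket equals $-\frac12\ln\epsilon_1+{\rm const}+O(1/\Lambda)$. The last integral is dominated by $n$ of order one, where $g'=2/n+O(1/n\Lambda)$, so it is a constant up to $O(1/\Lambda)$. These modes therefore multiply the weight by $\epsilon_1^{1/2}\propto\Lambda^{1/2}/H$. The two normalized translation modes supply a Jacobian $H$. Thus the weight per unit area of film is the Boltzmann factor of the straight line times
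\begin{equation}
w=\zeta K^2\Lambda^{1/2}\left[1+O(\Lambda^{-1})\right].
\label{eq:w}
\end{equation}
This equation defines $\zeta$, which absorbs the end constants. It is a dimensionless static amplitude, and is universal for the same reason as $\tilde a$ and $\tilde\delta$.

In the cylinder let $u(l)$ and $v(l)$, with $|l|\le R$, be the displacements along $r_1$ and $z$. The curved wall shortens a displaced line by $u^2/2R$ at each end. To leading order in $\Lambda$ the second variation is therefore
\begin{equation}
\frac{\pi K\Lambda}{2}\left[\int_{-R}^R(u'^2+v'^2)\,dl-\frac{u(R)^2+u(-R)^2}{R}\right].
\label{eq:hess}
\end{equation}
This local form suffices for the {\it ratio} of the cylinder and film determinants. The two exact quadratic forms differ only through the curvature of the wall, which costs a power of $1/R$. Between normalized modes the difference is $O(K\Lambda/R^2)$ from the end term of Eq.~\ref{eq:hess}. From the nonlocal flow it is $O(K/R^2)$, up to logarithms of the mode numbers. Since $\epsilon_n\sim Kn^2(\Lambda-\ln n)/R^2$, the logarithm of the ratio converges like $\sum n^{-2}$. It is independent of the cutoff, and the nonlocal terms change it by $O(1/\Lambda)$.

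The field $v$ has free ends, as in the film. The field $u$ obeys $u'(\pm R)=\pm h\,u(\pm R)/R$, with $h=1$ in the cylinder and $h=0$ in the film. The eigenvalues $-p^2/R^2$ of $-\partial_l^2$ are given by the zeros of
\begin{equation}
D_h(p)=(p\sinh p-h\cosh p)\left(\cosh p-h\,\frac{\sinh p}{p}\right).
\end{equation}
For $h=1$ there is one negative eigenvalue, with $p\tanh p=1$. There is also one zero mode, $u\propto l$, which is the rotation about the channel axis. Because $D_1/D_0\to1$ as $p\to\infty$, it equals the ratio of the determinants of $-\partial_l^2+p^2/R^2$. At small $p$ we have $D_1\simeq-p^2/3$ and $D_0\simeq p^2$. With the zero modes removed, the ratio is thus $-1/3$, which multiplies the weight by $\sqrt3$.

A rotation by $d\phi$ has norm $(2R^3/3)^{1/2}d\phi$, whereas the film translation which it replaces has norm $(2R)^{1/2}du$. Together with the determinant, this turns $du$ into $R\,d\phi$. The line is oriented, so $\phi$ runs over $2\pi$, and
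\begin{equation}
Z=2\pi R\,w\,e^{-E}\left[1+O(\Lambda^{-1})\right].
\label{eq:Z}
\end{equation}

It remains to find $\sigma$. Equations \ref{eq:motion} and \ref{eq:hess} give
\begin{equation}
\dot u+i\dot v=\frac{\hbar\Lambda}{2m}(\alpha+i\beta)(u''+iv''),
\end{equation}
up to the sign of $\beta$, which will not matter. The energy is non-negative for odd displacements, so the unstable mode is even. Write
\begin{equation}
\sigma=\chi\,\frac{\hbar\alpha\Lambda}{2mR^2},\qquad p^{-2}=\frac{1+i\beta/\alpha}{\chi}.
\label{eq:sigma}
\end{equation}
The even solution with $v'(R)=0$ is a real multiple of $\cosh(pl/R)/(p\sinh p)$. The condition $u'(R)=u(R)/R$ becomes
\begin{equation}
1={\rm Re}\,\frac{\coth p}{p}=\frac1\chi+2\sum_{n\ge1}{\rm Re}\,\frac{1}{p^2+n^2\pi^2}.
\label{eq:chi}
\end{equation}
With $M=n^2\pi^2$, each term of the sum equals $M^{-1}-M^{-2}\,{\rm Re}\,(p^{-2}+M^{-1})^{-1}$. It therefore lies between $(\chi+M)^{-1}$ and $M^{-1}$. Hence $\chi^{-1/2}\coth\chi^{1/2}\le1\le\chi^{-1}+\frac13$, or
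\begin{equation}
1.439\le\chi\le3/2.
\end{equation}
Thus the reactive coefficient, although it diverges at $T_\lambda$, changes the rate by no more than about 4\%.

We have assumed that the phase follows the line instantaneously and that the twist left by a slip is carried away along the channel. Both processes occur at the second-sound velocity $c_2=g_0(k_BK/C_P)^{1/2}$, where $C_P$ is the heat capacity per unit volume. The ratio $\hbar\alpha K/mc_2$ is of order one near $T_\lambda$, where $\alpha$ grows approximately as $|t|^{-1/3}$ \cite{onuki}. Then $\sigma R/c_2\sim\Lambda/y\to0$, which justifies the assumption. Equations \ref{eq:rho}, \ref{eq:langer}, \ref{eq:w}, \ref{eq:Z}, and \ref{eq:sigma} now give $\Gamma=\sigma Rwe^{-E}$ and
\begin{equation}
\rho=2\pi^3\zeta\,\frac{\chi\hbar\alpha K}{mk_Bg_0^2}\;y\,\Lambda^{3/2}e^{-E}\left[1+O(\Lambda^{-1})\right].
\end{equation}
Division by $\rho_0t_0^x$ yields Eq.~\ref{eq:main}. At fixed $t$, the attempt rate of Ref.~\cite{delmaestro} would give $y^3$ in place of $y\Lambda^{3/2}$. The wall layer contributes a further factor $y^{2\pi\tilde\delta}$ through $E$.

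We turn to the consequences for universality. The leading behavior of Eq.~\ref{eq:main} is
\begin{equation}
\ln F=-2\pi\nu R_\Upsilon|X|^\nu\ln|X|+O(|X|^\nu),
\label{eq:lead}
\end{equation}
with $2\pi\nu R_\Upsilon=1.73(1)$. More strongly, $F/({\cal A}|X|^x)$ tends to one function of $X$ for all $P$ and $L$. The remaining factor can be written as
\begin{equation}
{\cal A}=\chi\left(\frac{\hbar\alpha K}{mc_2}\right)\left(\frac{K}{C_Pc_2\,\rho_0|t|^x}\right).
\end{equation}
The two brackets are the vortex diffusivity and the thermal diffusivity of the bulk liquid in units of $c_2/K$. If bulk dynamic scaling holds, they and $\chi$ are universal, and so is $F$. Real helium shows slow, pressure-dependent departures from bulk dynamic scaling \cite{tam,haussmann}. These enter only through the prefactor ${\cal A}|X|^x$, and they do not affect the barrier. Confinement thus introduces no nonuniversality of its own in this regime. Conversely, $\lambda$ at fixed $t$ and $L$ cannot be independent of pressure there. By Eq.~\ref{eq:lead}, the ratio of the values of $\ln F$ at 28 bar and at saturated vapor pressure (SVP) tends to the inverse ratio of the amplitudes $\xi_0$, which is 1.09.

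The observations of Refs.~\cite{kahn,murphy} need not conflict with these statements. First, Eq.~\ref{eq:lead} is easily mistaken for an exponential in $t$. For any $X_1$, the slope of $|X|^\nu\ln|X/X_1|$ is proportional to $\gamma e^{-\gamma}$, with $\gamma=(1-\nu)(\ln|X/X_1|+1/\nu)$. It stays within 10\% of its maximum for $0.61<\gamma<1.53$, which spans a factor of 16 in $|X|$.

Second, a universal $F$ itself draws the curves for different pressures together. Raising $P$ increases the scale $\rho_0t_0^x$, but it also decreases $t_0$. Let $N$ be the mean of $-d\ln F/d\ln|X|$ over $\ln|X|$ between the two values of $X$ which belong to the same $t$. For any universal $F$, Eq.~\ref{eq:def} gives exactly
\begin{equation}
\frac{\rho(t,P)}{\rho(t,{\rm SVP})}=\frac{(\rho_0t_0^x)_P}{(\rho_0t_0^x)_{\rm SVP}}\left[\frac{t_0(P)}{t_0({\rm SVP})}\right]^N.
\label{eq:spread}
\end{equation}
For an exponential, $N$ is the number of $e$-foldings. Table~\ref{tab:spread} evaluates Eq.~\ref{eq:spread} with the parameters of Ref.~\cite{murphy}. The spread among the six pressures falls from a factor of 2.5 at $T_\lambda$ to a factor of 1.4 at $N=7$, where $\lambda$ has grown by three decades. Nearly coincident curves on a logarithmic plot are therefore not by themselves evidence against universality. We have not refitted the measurements, and do not claim that this effect accounts for them completely.

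A test free of the three static constants is provided by a square channel of side $2L$. Square channels are the geometry of Refs.~\cite{nho,topler}. The shortest cuts which bisect a square are its two midlines, so with both signs of circulation there are four saddles. For a straight line displaced by $u$, the method of images gives \cite{strip}
\begin{equation}
E_{\rm sq}(u)=2\pi y\ln\left[\frac{4R}{\pi a}\cos\frac{\pi u}{2R}\right],
\end{equation}
so that $|E_{\rm sq}''(0)|=\pi^3y/2R^2$. The side walls shift the Kelvin eigenvalues by $O(K/R^2)$, and so change $w$ only at order $1/\Lambda$. Hence
\begin{equation}
Z=4w\sqrt{\frac{2\pi}{|E_{\rm sq}''|}}\,e^{-E_{\rm sq}(0)}=\frac{8Rw}{\pi\sqrt y}\,e^{-E_{\rm sq}(0)}.
\end{equation}
The unstable mode is a rigid translation, for which Eq.~\ref{eq:motion} gives $\sigma=\pi^2\hbar\alpha/8mR^2$. With $A=4L^2$ in Eq.~\ref{eq:rho} we find
\begin{equation}
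\frac{\rho_{\rm cyl}}{\rho_{\rm sq}}\simeq\frac{\pi\chi}{4}\,\Lambda\,y^{1/2}\,e^{2\pi[\ln(4/\pi)-c]y}.
\label{eq:ratio}
\end{equation}
The amplitude $\zeta$ has canceled, and $\Lambda$ may be replaced by $\ln y$ to this order. The length $\delta$ appears only in the effective radius $R=y/K$, which is also the radius that determines the superfluid stiffness $\pi R^2K$ of the channel. The exponent is $1.79\,y$. Thus $\ln(\rho_{\rm cyl}/\rho_{\rm sq})\simeq0.73\,|X|^\nu$ at every pressure, with no adjustable parameter. This difference is absent from a theory of logarithmic accuracy.

Our result is asymptotic, and it does not give $F$ for $X$ of order one. A rough guide to its range comes from Landau theory \cite{gp}, in which $a=\xi/1.46$ and $\delta=\sqrt2\,\xi$. The uncontrolled choice $\xi=\xi_0|t|^{-\nu}$ gives $\tilde a\approx0.3$ and $\tilde\delta\approx0.6$. Then $y=1$ and $E\approx8$ near $X=-7$. In real helium the viscous flow of the normal fluid also adds a series resistivity $8\eta/(S^2TL^2)$, where $\eta$ is the viscosity and $S$ the entropy per unit volume. Its contribution to $F$ vanishes as $L^{x/\nu-2}$ in the scaling limit. For $L=1\,\mu$m at SVP, with $\eta=25\,\mu$P and $S=0.23$~J/cm$^3$K \cite{db}, it is $7\times10^{-5}$. Channels of this size can therefore reach high barriers, but not large $\Lambda$, and the corrections to the prefactor will not be small.

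The mechanism itself can nevertheless be tested in existing cells. Equation~\ref{eq:sinh} requires only that slips be rare. It places the onset of nonlinearity at $Q_1=2.1$~pW per channel at SVP ($g_0=2.16\times10^{11}$~s$^{-1}$), independent of $L$ and $t$. Equations \ref{eq:main} and \ref{eq:ratio} are best tested in lattice models, which have no viscous term. Equilibrium simulations of a straight vortex and of a flat film would supply $\tilde a$, $\tilde\delta$, and $\zeta$, and would leave Eq.~\ref{eq:main} with no unknown constant.

\begin{table}
\caption{\label{tab:spread}The ratio $\rho(t,P)/\rho(t,{\rm SVP})$ implied by a universal $F$ (Eq.~\ref{eq:spread}) for $L=1\,\mu$m and three values of the logarithmic slope $N$. The entries are calculated from the values of $\xi_0$, $\rho_0$, and $x$ listed in Ref.~\protect\cite{murphy}.}
\begin{ruledtabular}
\begin{tabular}{c|c|c|c|c|c|c}
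$P$&$\xi_0$&$10^6t_0$&$\rho_0t_0^x$&$N=0$&$N=4$&$N=7$\\
(bar)&(nm)&&(cm\,K/W)&&&\\
\colrule
SVP&0.1432&1.85&251&1&1&1\\
6.95&0.1425&1.84&331&1.32&1.28&1.25\\
11.25&0.1410&1.81&369&1.47&1.34&1.25\\
14.73&0.1399&1.79&400&1.60&1.39&1.25\\
22.31&0.1382&1.75&516&2.06&1.67&1.42\\
28.00&0.1314&1.63&615&2.46&1.47&1.00\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
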